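\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,fullpage,hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\bbS}{\mathbb S}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\Loss}{\mathscr L}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Quantitative convergence of mean-field two-layer networks\\ with signed weights and arbitrary activation}
\author{Claude}
\date{Autonomous unpublished manuscript}
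\maketitle

\begin{abstract}
We study the gradient flow of the population square loss for an infinitely wide two-layer network with inputs uniform on $\bbS^d$ and output weights of both signs. It is a two-species Wasserstein--Fisher--Rao flow with no spectral gap and an infinite-dimensional family of minimizers. Chizat, Colombo, Colombo and Fern\'andez-Real (2026) proved local convergence for ReLU networks with nonnegative weights in odd dimensions, and left the signed case open.

We prove local convergence in the signed case, in every dimension and for every Lipschitz activation. Every smooth minimizer with positive total density is stable, nearby solutions converge to minimizers, and the size of the basin does not depend on the activation. From the isotropic initialization of scale $N$, the flow learns every target whose Sobolev norm is at most a fixed multiple of $N$. For ReLU targets in $H^q$ the loss decays at the sharp rate $(1+Nt)^{-2q/(d+1)}$, and networks of finite width follow the mean-field network uniformly in time. The proof extends a time-integrated Fourier estimate of Jo and Kim for the incompressible porous medium equation.
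\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Training as a stability problem}

As the width of a two-layer network tends to infinity, its gradient flow becomes a nonlocal transport equation for the distribution of the neurons \cite{CB,MMN,RV,SS}. The loss is a convex quadratic function of that distribution, but it is not convex along transport geodesics. Whether the flow drives the loss to zero has been a basic question since the equation was derived.

For the population loss, even the local form of the question is delicate. The eigenvalues of the linearized operator accumulate at zero. Depending on the activation, they decay like a power, decay faster than every power, or vanish for infinitely many frequencies. Moreover, positive and negative neurons can cancel, so the minimizers are not isolated and the limit of the flow is not known in advance.

\subsection{The two-species equation}

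Let $d\ge1$, and equip $\bbS^d\subset\bbR^{d+1}$ with the uniform probability measure. A ReLU network with neurons $\theta_i=(a_i,w_i)\in\bbR\times\bbR^{d+1}$ is trained on a target $F_*$ by
\begin{equation}\label{finite}
F(x)=\frac1n\sum_{i=1}^n a_i(w_i\cdot x)_+,\qquad \Loss=\frac12\|F-F_*\|_{L^2(\bbS^d)}^2,\qquad \dot\theta_i=-n\nabla_{\theta_i}\Loss .
\end{equation}
For an activation $\sigma$, put $\Sigma g(x)=\int\sigma(\omega\cdot x)g(\omega)\ud\omega$. With $\sigma(s)=s_+$, $\phi=\Sigma(F-F_*)$ and $w=r\omega$, $|\omega|=1$, each neuron obeys
\begin{equation}\label{neuron}
\dot a=-r\phi(\omega),\qquad \dot w=-a\big(\phi(\omega)\omega+\nabla\phi(\omega)\big).
\end{equation}
The quantity $a^2-r^2$ is conserved. We take the usual balanced initialization $|a|=|w|$, so that $\dot r=\mp r\phi$ and $\dot\omega=\mp\nabla\phi$ for $a=\pm r$. Let $\mu^\pm$ be the distribution of $\omega$ over the neurons of sign $\pm$, weighted by $r^2$. Then $F=\Sigma(\mu^+-\mu^-)$. If $F_*=\Sigma\nu$ for a function $\nu$ of arbitrary sign, we obtain
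\begin{equation}\label{NN}\tag{NN}
\left\{\begin{aligned}
&\partial_t\mu^\pm=\pm\big(\dv(\mu^\pm\nabla\phi)-\beta\mu^\pm\phi\big),\\
&\phi=Kf,\qquad f=\mu^+-\mu^--\nu,\qquad K=\Sigma^2,
\end{aligned}\right.
\end{equation}
with $\beta=2$. For any other activation, the two-homogeneous neurons $\pm|w|^2\sigma(w\cdot x/|w|)$ lead to \eqref{NN} with $\beta=4$. Other values of $\beta$ correspond to different learning rates for $r$ and $\omega$; see \cite{Chizat}. We allow every Lipschitz $\sigma$ and every $\beta>0$.

Write $\rho=\mu^++\mu^-$ and $A_\rho\phi=-\dv(\rho\nabla\phi)+\beta\rho\phi$. Then
\begin{equation}\label{diss}
\partial_tf=-A_\rho Kf,\qquad \Loss=\frac12\int fKf,\qquad \frac{\mathrm d\Loss}{\mathrm dt}=-\int\rho\,\big(|\nabla\phi|^2+\beta\phi^2\big).
\end{equation}

\subsubsection{The goal of this study}

We want to prove that solutions of \eqref{NN} converge to global minimizers, with no sign condition on the weights or the target and no spectral condition on $\sigma$. We also quantify the result in terms of the scale of the initialization.

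\subsection{Stationary solutions and the porous medium analogy}

Every pair $(\bar\mu^+,\bar\mu^-)$ with $\bar\mu^+-\bar\mu^-=\nu$ is a stationary solution with zero loss. Adding the same nonnegative function to both densities gives another one. Thus the total density $\rho$ is not damped at all, although it is the coefficient in \eqref{diss}.

The incompressible porous medium equation near a stratified density has a similar structure: a large family of steady states, and a damping symbol that is not bounded below. Jo and Kim \cite[Lemma 4.3]{JK} observed that the vertical velocity carries exactly that symbol. In Duhamel's formula the symbol therefore disappears upon integration in time, because $\int_0^\infty\lambda e^{-\lambda t}\ud t\le1$ for every $\lambda\ge0$. This bounds the time integral of the velocity in a Wiener algebra by itself times a small factor, and no decay rate is needed. In \eqref{NN}, the quantity $(\beta-\Delta)\phi$ plays the role of the vertical velocity. This observation is the starting point of our proof.

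\subsection{Previous results}

Chizat and Bach \cite{CB} showed, for suitable initializations, that the limit of the flow is a global minimizer \emph{if it exists}. Wojtowytsch \cite{Woj} proved a related conditional statement for ReLU. Unconditional local results are known when the target consists of finitely many neurons; see for instance \cite{AS,Chizat}. The tangent kernel theory \cite{COB,DZPS,JGH} treats large initializations. At a fixed scale, its convergence theorems use a positive lower bound on the tangent kernel, which the population loss does not have.

The closest result is the following, from \cite[Section 1.3]{CCCF}, where $\beta=4$.

\begin{theorem}[Chizat, Colombo, Colombo and Fern\'andez-Real, 2026]\label{thm_CCCF}
Let $d$ be odd, $\sigma(s)=s_+$ and $\mu^-\equiv0$. Let $\gamma\ge(d+1)/2$ be an integer, and let $\mu_0^+\in H^\gamma$ and $\nu\in H^{\gamma+1}$ be even and bounded below by $\alpha>0$. If $\Loss(0)$ is small in terms of $d,\gamma,\alpha$ and these norms, then $\mu^+$ stays bounded in $H^\gamma$ and
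\[
\Loss(t)\le\Loss(0)(1+t/C)^{-\frac{2\gamma+d+3}{d+1}} .
\]
\end{theorem}

Its proof uses the comparison of the ReLU loss with a negative Sobolev norm. A remark following the theorem in \cite{CCCF} leaves the two-species system open. It names two obstacles: the limit is ambiguous, and the interaction of the species obstructs the higher-order energy estimates.

For one species and pure transport, Lin and Rigollet \cite{LR} treat general nonnegative spectra when the target is uniform, and Rosenzweig, Slep\v cev and Wang \cite{RSW} study energy kernels. Glasgow and Bruna \cite{GB} prove uniform-in-time propagation of chaos for networks with smooth activations, assuming a convergence rate for the mean-field loss.

\subsection{Summary of main results}

\begin{itemize}
\item \textbf{Signed weights.} Theorem~\ref{T1} proves local convergence for the two-species system in every dimension, with no parity assumption. Only the total density has to be positive.
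\item \textbf{Arbitrary activations.} The basin of attraction is the same for all Lipschitz activations. The eigenvalues of $K$ may vanish, oscillate, or decay arbitrarily fast.
\item \textbf{Quantification in the initial scale.} Theorem~\ref{T2} proves convergence from the isotropic initialization once its scale $N$ exceeds a multiple of the norm of the target. The rate for ReLU is sharp.
\item \textbf{Finite width.} Theorem~\ref{T3} compares the ReLU network \eqref{finite} with its mean-field limit for all times, with no assumption on the future behavior of either.
\end{itemize}

We do not prove convergence from arbitrary initial data, or for small $N$. Our constants depend on $d$, and we require more regularity than Theorem~\ref{thm_CCCF} does in the case that it covers.

\section{Main results}\label{sec_main}

\subsection{Notations}

Let $P_k$ be the orthogonal projection onto the spherical harmonics of degree $k\ge0$. We write $\jb k=1+|k|$, $d_*=(d+1)/2$, and $(\cdot,\cdot)$ for the inner product of $L^2$. For a function $g$ and a sequence $c$, set
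\[
|g|_k=\|P_kg\|_{L^2},\qquad \|c\|_{h^s}^2=\sum_k\jb k^{2s}c_k^2,\qquad \|g\|_{H^s}=\big\|(|g|_k)_k\big\|_{h^s},\qquad \|g\|_{\cA}=\sum_k\jb k^{d_*-1}|g|_k .
\]
Sequences are extended by zero to negative indices. By the Funk--Hecke formula, $\Sigma=\sum\sigma_kP_k$. We put
\[
\kappa_k=\sigma_k^2,\qquad \gamma_k=\beta+k(k+d-1),\qquad \lambda_k=\gamma_k\kappa_k,\qquad D=(\beta-\Delta)K=\sum_k\lambda_kP_k .
\]
Since $\sigma$ is Lipschitz, $\Sigma$ maps $L^2$ into $H^1$, so $\sup_k\lambda_k<\infty$. For ReLU it is known \cite[Appendix D]{Bach} that
\begin{equation}\label{relu}
\sigma_k=0\ \text{ for odd }k\ge3,\qquad |\sigma_k|\asymp\jb k^{-\frac{d+3}2}\ \text{ for all other }k .
\end{equation}
Decay rates are expressed through
\[
R_{s,M}(t)=\sup_{k\ge0}\ \kappa_k\jb k^{-2s}(1+\lambda_kt)^{-M}.
\]
For $s\ge0$ and every activation, $R_{s,1}(t)\le1/(\beta t)$. For ReLU and $M(d+1)\ge 2s+d+3$,
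\begin{equation}\label{Rrelu}
R_{s,M}(t)\le C(1+t)^{-\frac{2s+d+3}{d+1}} .
\end{equation}

\subsection{Statements}

We write $\mu^\pm=(\psi^\pm)^2$ with real $\psi=(\psi^+,\psi^-)$. Then \eqref{NN} follows from
\begin{equation}\label{half}
\partial_t\psi^\pm=\pm B_{\psi^\pm}\phi,\qquad B_\zeta\phi:=\nabla\zeta\cdot\nabla\phi-\tfrac12\zeta(\beta-\Delta)\phi .
\end{equation}
This form allows either species to vanish.

\begin{maintheorem}[Stability of the minimizers and convergence]\label{T1}
Let $d\ge1$, $\beta>0$, and let $m>\frac d2+3$ be an integer. Let $\bar\psi^\pm\in C^\infty(\bbS^d)$ and $\bar\mu^\pm=(\bar\psi^\pm)^2$. Put $\bar\nu=\bar\mu^+-\bar\mu^-$, and assume that $\bar\rho=\bar\mu^++\bar\mu^->0$ everywhere. There are $\eps_0,C>0$ with the following property. For every Lipschitz activation and all $\psi_0,\nu$ such that
\begin{equation}\label{small}
\eps:=\|\psi_0-\bar\psi\|_{H^m}+\|\nu-\bar\nu\|_{H^{m+1}}\le\eps_0,
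\end{equation}
equation \eqref{half} has a unique solution $\psi\in C([0,\infty);H^m)\cap C^1([0,\infty);H^{m-1})$ with $\psi(0)=\psi_0$, and
\begin{equation}\label{bound}
\sup_{t\ge0}\|\psi(t)-\bar\psi\|_{H^m}+\int_0^\infty\|\phi(t)\|_{C^2}\ud t\le C\eps .
\end{equation}
As $t\to\infty$, $\psi(t)$ converges in $H^s$, for every $s<m$, to a state $\psi_\infty\in H^m$ with zero loss. For every $M\ge1$,
\begin{equation}\label{rate}
\Loss(t)\le C_M\,\eps^2R_{m,M}(t).
\end{equation}
The constants depend only on $d,\beta,m$, a lower bound for $\bar\rho$, and bounds for finitely many derivatives of $\bar\psi$ (and $C_M$ on $M$). They do not depend on $\sigma$.
\end{maintheorem}

\begin{remark}
By \eqref{bound}, the direction of each neuron traces a curve of length at most $C\eps$, and its norm converges. The limit $\psi_\infty$ is in general different from $\bar\psi$.
\end{remark}

\begin{remark}
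As in Theorem~\ref{thm_CCCF}, a small initial loss is enough. Fix $\sigma$, let $(\psi_0,\nu)$ range over a bounded subset of $C^\infty$ with $\rho(0)\ge\alpha>0$, and take $\bar\psi=\psi_0$. The components $P_k\nu$ with $\sigma_k=0$ do not affect the flow, so we may assume that $P_kf(0)=0$ for those $k$. Then, for every $L\ge1$,
\[
\eps^2=\|f(0)\|_{H^{m+1}}^2\le2\Loss(0)\max_{k\le L,\ \sigma_k\ne0}\frac{\jb k^{2m+2}}{\kappa_k}+L^{-2}\|f(0)\|_{H^{m+2}}^2 .
\]
Choosing $L$ large and then $\Loss(0)$ small gives \eqref{small}.
\end{remark}

Next we consider the isotropic initialization $\mu_0^+=\mu_0^-=N$, for which the initial network vanishes. For ReLU it arises when $w$ is rotation invariant with $\bbE|w|^2=2N$, and $a=\pm|w|$ with an independent uniform sign.

\begin{maintheorem}[Convergence from the isotropic initialization]\label{T2}
Let $d,\beta,m$ be as in Theorem~\ref{T1}, and let $\mu_0^\pm\equiv N>0$. There is $C_0=C_0(d,\beta,m)$ such that the following hold.

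\emph{(i)} For every Lipschitz activation and every $\nu\in H^{m+1}$ with $N\ge C_0\|\nu\|_{H^{m+1}}$, the solution is global and converges in $H^s$, $s<m$, to a state with zero loss. Moreover, $\Loss(t)\le C_M\|\nu\|_{H^{m+1}}^2R_{m,M}(Nt)$.

\emph{(ii)} Let $\sigma(s)=s_+$ and $q=m+\frac{d+5}2$. Let $F_*\in H^q$ satisfy $P_kF_*=0$ for odd $k\ge3$. If $N\ge C_0\|F_*\|_{H^q}$, then the solution converges as in \emph{(i)}, and
\begin{equation}\label{sharp}
\Loss(t)\le C\|F_*\|_{H^q}^2(1+Nt)^{-\frac{2q}{d+1}} .
\end{equation}
Conversely, for every $t\ge0$ there is such a target $F_*\neq0$ for which the reverse inequality holds at time $t$, with a constant $c=c(d,\beta,m)>0$ in place of $C$.
\end{maintheorem}

By \eqref{relu}, the condition on the odd harmonics is necessary for $F_*$ to be a limit of ReLU networks.

Finally we return to finite width. Let $\mathcal C=\{(a,w):|a|=|w|>0\}$, and let $W_2$ be the quadratic Wasserstein distance on $\bbR^{d+2}$.

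\begin{maintheorem}[Finite width]\label{T3}
Let $\sigma(s)=s_+$ and $\beta=2$, and assume the hypotheses of Theorem~\ref{T1}. Let $\pi_0$ be a probability measure on $\mathcal C$ whose $r^2$-weighted angular distributions are $(\psi_0^\pm)^2$, and put $F_t=\Sigma(\mu^+(t)-\mu^-(t))$. There are $c,C>0$, independent of $n$, with the following property. Let $F_t^n$ be a solution of \eqref{finite} whose initial neurons lie in $\mathcal C$ and have empirical measure $\pi_0^n$. If $W_2(\pi_0,\pi_0^n)\le c$, then
\[
\sup_{t\ge0}\|F^n_t-F_t\|_{L^2}\le C\,W_2(\pi_0,\pi_0^n).
\]
\end{maintheorem}

\begin{remark}
By rescaling, Theorem~\ref{T3} applies in the setting of Theorem~\ref{T2}(ii), with constants depending on $N$. Let $\pi_0$ be uniform on $\{|a|=|w|=\sqrt{2N}\}$, and let $n$ be even. Divide $\bbS^d$ into $n/2$ cells of equal measure and diameter $O(n^{-1/d})$ \cite{Leo}, and place one neuron of each sign in each cell. Then $W_2=O(n^{-1/d})$, so the limiting loss of the finite network is $O(n^{-2/d})$.
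\end{remark}

\subsection{Strategy for proofs}

Following \cite{JK}, we combine an $H^m$ energy inequality with a Duhamel estimate for a time-integrated quantity, here $\int|Df|_k\ud t$. Norms of this type go back to Chemin and Lerner \cite{CL}, and a related Wiener algebra estimate is due to Lei and Lin \cite{LL}. Two further steps are needed.

First, the linearized operator $A_{\bar\rho}K$ is not diagonal. In \cite{JK} the variable part of the coefficient is small and is treated as a source, whereas our $\bar\rho$ is arbitrary. Proposition~\ref{prop_lin} shows that the time-integrated estimate survives, with off-diagonal decay and uniformly in the sequence $(\lambda_k)$.

Second, the energy inequality contains terms that pair $m-1$ derivatives of $Df$ with $m$ derivatives of the undamped unknown. They are not controlled by the dissipation. We bound them by applying the Duhamel argument to the \emph{product} of two frequency components of the solution (Lemma~\ref{lem_Z}).

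Decay rates are derived only after global existence. They come from balancing low and high frequencies, as in \cite{Elg,JK}.

\section{Preliminaries}

Let $X_1,\dots,X_J$ be the rotation fields $\omega_i\partial_j-\omega_j\partial_i$, $i<j$. They are skew-adjoint, commute with each $P_k$, and span a Lie algebra. They satisfy
\[
\sum_jX_j^2=\Delta,\qquad \nabla\zeta\cdot\nabla\phi=\sum_jX_j\zeta\,X_j\phi,\qquad |X_jg|_k\le C\jb k|g|_k .
\]
We write $X^\alpha$ for a product of $|\alpha|$ of these fields in a given order. The sum of $\|X^\alpha g\|_{L^2}^2$ over all products of length $m$ equals $\|(-\Delta)^{m/2}g\|_{L^2}^2$.

A spherical harmonic $g_k$ of degree $k$ obeys $\|g_k\|_{L^\infty}\le C\jb k^{d_*-1}\|g_k\|_{L^2}$, and it is orthogonal to all polynomials of lower degree. Let $\mathcal T$ be the set of triples $(k,p,l)$ in which each entry is at most the sum of the other two. For harmonics of degrees $k,p,l$ it follows that
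\begin{equation}\label{tri}
\Big|\int g_k\,g'_p\,g''_l\Big|\le C\,\mathbf 1_{\mathcal T}(k,p,l)\,\jb{\min\{k,p,l\}}^{d_*-1}\|g_k\|_{L^2}\|g'_p\|_{L^2}\|g''_l\|_{L^2}.
\end{equation}
Since $|\phi|_k=\gamma_k^{-1}|Df|_k$, we also have $\|\phi\|_{C^2}\le C\|Df\|_{\cA}$. The assumption $m>\frac d2+3$ is used through the Cauchy--Schwarz inequality
\begin{equation}\label{emb}
\sum_p\jb p^{d_*+1}|c_p|\le C\|c\|_{h^{m-1}} .
\end{equation}

\begin{lemma}\label{lem_prod}
Let $\phi=Kf$, and let $\cB$ denote $A_\zeta\phi$ or $B_\zeta\phi$. Then $|\cB|_k\le C(\cB'_k+\cB''_k)$, where
\[
\cB'_k=\sum_p\jb p^{d_*-1}|\zeta|_p\sum_{\substack{l\ge k/2\\|l-k|\le p}}|Df|_l,\qquad
\cB''_k=\sum_l\jb l^{d_*-2}|Df|_l\sum_{\substack{p\ge k/2\\|p-k|\le l}}\jb p|\zeta|_p .
\]
For $s\ge0$ and functions depending on $t\in[0,T]$,
\begin{align}
\Big\|\int_0^T\cB'\ud t\Big\|_{h^s}&\le C\Big(\sum_p\jb p^{d_*}\sup_{[0,T]}|\zeta|_p\Big)\Big\|\Big(\int_0^T|Df|_l\ud t\Big)_l\Big\|_{h^s},\label{B1}\\
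\|\cB''\|_{h^s}&\le C\|Df\|_{\cA}\|\zeta\|_{H^{s+1}} .\label{B2}
\end{align}
If $\zeta$ is smooth, then for every $M$,
\begin{equation}\label{B3}
|\cB|_k\le C_{M}\sum_l\jb{k-l}^{-M}|Df|_l .
\end{equation}
\end{lemma}

\begin{proof}
Both operators are linear combinations of $\sum_jX_j\zeta\,X_j\phi$ and $\zeta Df$. By \eqref{tri} and duality,
\[
|\cB|_k\le C\sum_{p,l:\ (k,p,l)\in\mathcal T}\jb{\min\{p,l\}}^{d_*-1}\Big(1+\frac{\jb p}{\jb l}\Big)|\zeta|_p|Df|_l .
\]
The terms with $p\le l$ have $k\le2l$ and give $\cB'_k$. Those with $p>l$ have $k\le2p$ and give $\cB''_k$. The inner sum in $\cB'_k$ consists of at most $2p+1$ translates, and $\jb k\le2\jb l$ in each of them. Minkowski's inequality gives \eqref{B1}, and \eqref{B2} follows in the same way. For \eqref{B3}, use $p\ge|k-l|$ and the rapid decay of $|\zeta|_p$.
\end{proof}

\subsection{Existence of local-in-time solutions}

\begin{proposition}\label{prop_loc}
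Let $m>\frac d2+1$ be an integer and $\psi_0,\nu\in H^m$. Then \eqref{half} has a unique maximal solution $\psi\in C([0,T^*);H^m)\cap C^1([0,T^*);H^{m-1})$. If $T^*<\infty$, then $\|\psi(t)\|_{H^m}$ is unbounded on $[0,T^*)$.
\end{proposition}

\begin{proof}
The space $H^m$ is an algebra and $D$ is bounded. Hence $\psi\mapsto\phi$ is Lipschitz on bounded subsets of $H^m$, both from $H^m$ to $H^{m+2}$ and from $L^2$ to $H^2$. So \eqref{half} is a pair of transport equations with Lipschitz velocities in $H^{m+1}$ and sources in $H^m$. The standard iteration is bounded in $H^m$ and contracts in $L^2$ on a time interval determined by the norms of the data; see \cite[Chapter 3]{MB} for the method.
\end{proof}

The same $L^2$ estimate shows that $\mu^\pm=(\psi^\pm)^2$ is the only solution of \eqref{NN} in this class.

\subsection{The linearized propagator}

Let $\bar\rho$ be smooth and positive. The operator $A_{\bar\rho}K$ is bounded on $L^2$, and we set $S(t)=e^{-tA_{\bar\rho}K}$.

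\begin{proposition}\label{prop_lin}
For every $M$ there is $C_M$, independent of the bounded nonnegative sequence $(\lambda_k)$, such that
\begin{equation}\label{lin}
\sup_{t\ge0}\|P_kS(t)P_l\|+\int_0^\infty\|P_kDS(t)P_l\|\ud t\le C_M\jb{k-l}^{-M}\qquad\text{for all }k,l\ge0,
\end{equation}
where $\|\cdot\|$ is the operator norm on $L^2$.
\end{proposition}

\begin{proof}
Let $\Lambda=(\beta-\Delta)^{1/2}$ and $G=\Lambda^{-1}A_{\bar\rho}\Lambda^{-1}$. Then
\[
(Gg,g')=\int\bar\rho\,\Big(\sum_jX_j\Lambda^{-1}g\,X_j\Lambda^{-1}g'+\beta\Lambda^{-1}g\,\Lambda^{-1}g'\Big).
\]
Thus $G$ is self-adjoint and $\min\bar\rho\le G\le\max\bar\rho$. By \eqref{tri}, $\|P_kGP_l\|\le C_M\jb{k-l}^{-M}$ for every $M$. We have $A_{\bar\rho}K=\Lambda(GD)\Lambda^{-1}$ and $(\gamma_k/\gamma_l)^{1/2}\le C\jb{k-l}$. It therefore suffices to prove \eqref{lin} with $e^{-tGD}$ in place of $S(t)$.

\medskip\noindent\emph{Step 1: off-diagonal decay.} We conjugate by a slowly varying weight, in the manner of \cite{CT,Jaf}. The operator $GD$ is similar, through $G^{1/2}$, to the nonnegative self-adjoint operator $G^{1/2}DG^{1/2}$. Also, $D(z+GD)^{-1}=G^{-1}(I-z(z+GD)^{-1})$. Hence, on the complexification of $L^2$,
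\begin{equation}\label{res}
\|z(z+GD)^{-1}\|+\|D(z+GD)^{-1}\|\le C_1\qquad\text{for }z\neq0,\ |\arg z|\le\tfrac{3\pi}4,
\end{equation}
where $C_1$ depends only on $\min\bar\rho$ and $\max\bar\rho$.

Fix $l$ and an integer $M\ge4$. For $0<\delta\le1$ and $L>0$, put
\[
W=\sum_kW_kP_k,\qquad W_k=\big(1+\delta\min\{|k-l|,L\}\big)^M,\qquad G_W=WGW^{-1}.
\]
Since $|W_k/W_{k'}-1|\le M\delta\jb{k-k'}^M$, Schur's test gives $\|G_W-G\|\le C_M\delta$. Choose $\delta$, independently of $l$, $L$ and $(\lambda_k)$, so that this is at most $\frac12\min\{C_1^{-1},\min\bar\rho\}$. Then $\|G_W^{-1}\|\le2/\min\bar\rho$. Moreover,
\[
z+G_WD=\big(I+(G_W-G)D(z+GD)^{-1}\big)(z+GD),
\]
so $\|z(z+G_WD)^{-1}\|\le2C_1$ in the sector of \eqref{res}. The contour integral formula for analytic semigroups \cite[Chapter 2]{Lun} now yields
\[
\|(tG_WD)^je^{-tG_WD}\|\le C,\qquad t>0,\quad j=0,1,2 .
\]
Because $W$ commutes with $D$, we have $We^{-tGD}W^{-1}=e^{-tG_WD}$. Let $g_0=P_lg_0$ have norm one, and put $g(t)=e^{-tGD}g_0$. Using $Wg_0=g_0$ and $D=G_W^{-1}(G_WD)$, and letting $L\to\infty$, we obtain
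\begin{equation}\label{off}
|g|_k+t|\partial_tg|_k+t|Dg|_k+t^2|D\partial_tg|_k\le C_M\jb{k-l}^{-M}.
\end{equation}
This proves the first bound in \eqref{lin}.

\medskip\noindent\emph{Step 2: integrability in time.} The bound $|Dg|_k\lesssim1/t$ just fails to be integrable. To improve it, we use $\partial_tg=-GDg$ to write
\[
(\min\bar\rho)\|Dg\|_{L^2}^2\le-(\partial_tg,Dg)\le\sum_k\lambda_k|\partial_tg|_k|g|_k .
\]
If $\lambda_k>0$, the $k$th term also equals $\lambda_k^{-1}|D\partial_tg|_k|Dg|_k$. We apply \eqref{off} to both expressions. With $\eta(s)=\min\{s,1/s\}$ and $\eta(0)=0$, this gives
\[
t^2\|Dg\|_{L^2}^2\le C_M\sum_k\jb{k-l}^{-2M}\eta(\lambda_kt).
\]
Take the geometric mean of the resulting bound for $t|Dg|_p$ and the one in \eqref{off}. Since $g_0$ was arbitrary,
\[
\|P_pDe^{-tGD}P_l\|\le C_M\jb{p-l}^{-M/2}\sum_k\jb{k-l}^{-M/2}\,\frac{\eta(\lambda_kt)^{1/4}}t .
\]
Finally, $\int_0^\infty\eta(\lambda t)^{1/4}\ud t/t\le8$ for every $\lambda\ge0$. As $M\ge4$ is arbitrary, \eqref{lin} follows.
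\end{proof}

\section{Proof of Theorem~\ref{T1}}

Assume $\eps\le1$, and let $\psi$ be the solution given by Proposition~\ref{prop_loc}. Put
\[
\chi^\pm=\psi^\pm-\bar\psi^\pm,\qquad g^\pm=\mu^\pm-\bar\mu^\pm,\qquad U=(f,g^+,g^-,\chi^+,\chi^-).
\]
The components are related by
\begin{equation}\label{rel}
g^\pm=2\bar\psi^\pm\chi^\pm+(\chi^\pm)^2,\qquad f=g^+-g^--(\nu-\bar\nu).
\end{equation}
In particular, $\|U(0)\|_{H^m}\le C\eps$. They solve
\begin{equation}\label{sys}
\begin{aligned}
\partial_tf&=-A_{\bar\rho}\phi-A_{g^++g^-}\phi,\\
\partial_tg^\pm&=\mp A_{\bar\mu^\pm}\phi\mp A_{g^\pm}\phi,\\
\partial_t\chi^\pm&=\pm B_{\bar\psi^\pm}\phi\pm B_{\chi^\pm}\phi .
\end{aligned}
\end{equation}
In each line the first term is linear in $U$. We denote the vector of the second terms by $\cN$.

Fix $T<T^*$, and define
\[
u_k=\sup_{[0,T]}|U|_k,\qquad v_k=\int_0^T|Df|_k\ud t,\qquad z_{k,l}=\int_0^T|Df|_k|U|_l\ud t .
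\]
For a nonnegative array $(c_{k,l})$, set
\[
[c]=\sup_{j\in\mathbb Z}\sum_k\varpi(k,k+j)\,c_{k,k+j},\qquad \varpi(k,l)=\frac{\jb k^m\jb l^m}{\jb k+\jb l}.
\]
The weight $\varpi$ is symmetric and increases with $\jb k$ and $\jb l$. It satisfies
\begin{equation}\label{w}
\varpi(k,l)\le\jb k^{m-1}\jb l^m\le2\jb{k-l}\varpi(k,l),\qquad
\varpi(k,l)\le\max\Big\{1,\frac{\jb k}{\jb{k'}}\Big\}^m\varpi(k',l).
\end{equation}
We will control the three quantities
\[
E=\sup_{[0,T]}\|U\|_{H^m},\qquad Y=\|u\|_{h^{m-1}}+\|v\|_{h^{m-1}},\qquad Z=[z].
\]
They are finite, because $D$ is bounded and $U\in C([0,T];H^m)\cap C^1([0,T];H^{m-1})$. By dominated convergence, $E$ and $Y$ are continuous in $T$. By \eqref{emb},
\begin{equation}\label{uv}
\sum_p\jb p^{d_*+1}(u_p+v_p)\le CY,\qquad\text{and in particular}\qquad\int_0^T\|Df\|_{\cA}\ud t\le CY .
\end{equation}
No constant in this section depends on $T$ or $\sigma$.

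\subsection{Energy inequality}

We first estimate the error terms that will occur.

\begin{lemma}\label{lem_tri}
Let $I=\int X^{\alpha_1}\phi\;X^{\alpha_2}\zeta\;X^{\alpha_3}\chi^\pm$, and write $i_j=|\alpha_j|$. Suppose that $i_1\le m+1$ and $i_3\le m$, and that one of the following holds:
\begin{itemize}
\item[\emph{(a)}] $\zeta\in\{\bar\psi^+,\bar\psi^-\}$ and $i_2\le m+1$;
\item[\emph{(b)}] $\zeta\in\{\chi^+,\chi^-\}$, $i_2\le m$ and $i_1+i_2+i_3\le2m+2$.
\end{itemize}
Then $\int_0^T|I|\ud t\le C(Z+YZ+YE^2)$.
\end{lemma}

\begin{proof}
By \eqref{tri},
\[
|I|\le C\sum_{(k,p,l)\in\mathcal T}\jb{\min\{k,p,l\}}^{d_*-1}\jb k^{i_1-2}\jb p^{i_2}\jb l^{i_3}\,|Df|_k|\zeta|_p|U|_l .
\]
In case (a), we sum over $p\ge|k-l|$ and use \eqref{w} to get
\[
\int_0^T|I|\ud t\le C\sum_{k,l}\jb{k-l}^{-3}\jb k^{m-1}\jb l^mz_{k,l}\le CZ .
\]
In case (b), we bound $|\zeta|_p$ by $|U|_p$. The hypotheses are symmetric in $i_2$ and $i_3$, so it suffices to treat the terms with $p\le l$.

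If $k\le p$, then $p\le l\le2p$ and $\jb k^{i_1-2}\jb p^{i_2}\jb l^{i_3}\le C\jb p^m\jb l^m$. This follows from $i_2,i_3\le m$ when $i_1\le2$, and from the bound on $i_1+i_2+i_3$ otherwise. Since $|p-l|\le k$, these terms contribute at most
\[
C\sum_k\jb k^{d_*}v_k\,E^2\le CYE^2
\]
to the time integral.

If $p<k$, then $k\le2l$ and $l\le2k$, and
\[
\jb k^{i_1-2}\jb p^{i_2}\jb l^{i_3}\le C\jb p\jb k^{2m-1}\le C\jb p\varpi(k,l).
\]
Here we used $i_1+i_3\le2m+1$ when $i_2=0$, and the bound on $i_1+i_2+i_3$ otherwise. Since $|k-l|\le p$, these terms contribute at most $C\sum_p\jb p^{d_*+1}u_p\,Z\le CYZ$.
\end{proof}

\begin{proposition}\label{prop_energy}
If $E\le1$, then
\begin{equation}\label{energy}
E^2\le C\big(\eps^2+Y^2+Z+YZ+YE^2\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $|\alpha|=m$, $h^\pm=X^\alpha\chi^\pm$ and $V=\sum_j(X_j\phi)X_j$. From \eqref{half},
\[
\pm\partial_th^\pm=Vh^\pm-\tfrac12\psi^\pm X^\alpha Df+[X^\alpha,V]\chi^\pm+X^\alpha V\bar\psi^\pm-\tfrac12[X^\alpha,\psi^\pm]Df .
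\]
The field $V$ is Lipschitz and the other terms on the right are in $L^2$. The $L^2$ energy identity therefore holds, by Friedrichs' commutator lemma.

Call a term \emph{admissible} if it is a finite linear combination of integrals covered by Lemma~\ref{lem_tri}. The term $(Vh^\pm,h^\pm)=-\frac12\int\Delta\phi\,(h^\pm)^2$ is admissible. So are the inner products of $h^\pm$ with the last three terms. To see this, apply the Leibniz rule, write $Df=(\beta-\sum_jX_j^2)\phi$ and $\psi^\pm=\bar\psi^\pm+\chi^\pm$, and note that $[X^\alpha,X_j]$ is a linear combination of products of length $m$. Hence
\[
\frac12\frac{\mathrm d}{\mathrm dt}\sum_\pm\|h^\pm\|_{L^2}^2=-\frac12\big(X^\alpha Df,\ \psi^+h^+-\psi^-h^-\big)+\text{admissible terms}.
\]
Differentiating \eqref{rel} gives
\[
2(\psi^+h^+-\psi^-h^-)=X^\alpha f+X^\alpha(\nu-\bar\nu)-r_\alpha .
\]
Here $r_\alpha$ is a linear combination of products $X^{\alpha'}\bar\psi^\pm X^{\alpha''}\chi^\pm$ and $X^{\alpha'}\chi^\pm X^{\alpha''}\chi^\pm$ of total order $m$, in which at most $m-1$ derivatives fall on each factor $\chi^\pm$. We treat the three resulting terms in turn.

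First, $(X^\alpha Df,X^\alpha f)=(DX^\alpha f,X^\alpha f)\ge0$, so this term has a favorable sign. Second,
\[
\int_0^T\big|(X^\alpha Df,X^\alpha(\nu-\bar\nu))\big|\ud t\le C\sum_k\jb k^{2m}v_k|\nu-\bar\nu|_k\le CY\eps .
\]
Third, $(X^\alpha Df,r_\alpha)$ becomes admissible when one field is moved from $X^\alpha$ onto $r_\alpha$.

We integrate in time, sum over $\alpha$, and add $\|\chi\|_{L^2}^2\le Y^2$. By Lemma~\ref{lem_tri}, $\sup_{[0,T]}\|\chi\|_{H^m}^2$ is bounded by the right-hand side of \eqref{energy}. Since $E\le1$, \eqref{rel} gives $\|U\|_{H^m}\le C(\|\chi\|_{H^m}+\eps)$, and the proof is complete.
\end{proof}

\subsection{Proof of the global existence of solutions}

Let $\cS(t)$ be the propagator on $(L^2)^5$ of the system \eqref{sys} without $\cN$. Let $\Pi$ map a vector to $D$ applied to its first component, so that $\Pi U=Df$. The first component of $\cS(t)$ is $S(t)$. The other components are obtained by integrating the linear terms of \eqref{sys} in time. Hence Proposition~\ref{prop_lin} and \eqref{B3} give
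\begin{equation}\label{linsys}
\sup_{t\ge0}\|P_k\cS(t)P_l\|+\int_0^\infty\|P_k\Pi\cS(t)P_l\|\ud t\le C\jb{k-l}^{-m-2}.
\end{equation}
By Lemma~\ref{lem_prod}, $|\cN|_k\le C(\cN'_k+\cN''_k)$, where $\cN'$ and $\cN''$ are $\cB'$ and $\cB''$ with $|U|_p$ in place of $|\zeta|_p$. From \eqref{B1}, \eqref{B2} and \eqref{uv},
\begin{equation}\label{N}
\Big\|\int_0^T\cN'\ud t\Big\|_{h^{m-1}}\le CY^2,\qquad \int_0^T\|\cN''\|_{h^{m-1}}\ud t\le CYE .
\end{equation}

The next lemma is the counterpart of \cite[Lemma 4.3]{JK}.

\begin{lemma}\label{lem_Y}
We have $Y\le C\eps+CY(Y+E)$.
\end{lemma}

\begin{proof}
Duhamel's formula reads $U(t)=\cS(t)U(0)+\int_0^t\cS(t-\tau)\cN(\tau)\ud\tau$. By \eqref{linsys} and Fubini's theorem,
\[
u_k+v_k\le C\sum_l\jb{k-l}^{-m-2}\Big(|U(0)|_l+\int_0^T|\cN|_l\ud t\Big).
\]
Convolution with $\jb\cdot^{-m-2}$ is bounded on $h^{m-1}$, so the claim follows from \eqref{N} and Minkowski's inequality.
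\end{proof}

We cannot bound $z_{k,l}$ by $v_ku_l$, since we have no estimate for $u$ in $h^m$. Instead we apply Duhamel's formula to both factors at once.

\begin{lemma}\label{lem_Z}
We have $Z\le C\eps^2+CYZ+CYE^2$.
\end{lemma}

\begin{proof}
Fix $t\le T$, and let $\Xi(\tau)=\cS(t-\tau)U(\tau)$ for $0\le\tau\le t$. Then $\Xi(t)=U(t)$ and $\Xi'(\tau)=\cS(t-\tau)\cN(\tau)$. The function $\tau\mapsto|\Pi\Xi|_k|\Xi|_l$ is Lipschitz, and so
\[
|Df(t)|_k|U(t)|_l\le|\Pi\Xi(0)|_k|\Xi(0)|_l+\int_0^t\big(|\Pi\Xi'|_k|\Xi|_l+|\Pi\Xi|_k|\Xi'|_l\big)\ud\tau .
\]
Integrate over $t\in[0,T]$. In each product, we estimate the factor without $\Pi$ by the first part of \eqref{linsys}, and the $t$-integral of the other factor by the second part. With $y_{k,l}=\int_0^T|\cN|_k|U|_l\ud\tau$, we find
\[
z_{k,l}\le C\sum_{k',l'}\jb{k-k'}^{-m-2}\jb{l-l'}^{-m-2}\Big(|U(0)|_{k'}|U(0)|_{l'}+y_{k',l'}+y_{l',k'}\Big).
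\]
The functional $[\,\cdot\,]$ is subadditive and invariant under transposition. By \eqref{w}, translating an array by $(i,i')$ increases it by a factor at most $\jb i^m\jb{i'}^m$. Therefore
\[
Z\le C\|U(0)\|_{H^{m-1}}\|U(0)\|_{H^m}+C[y].
\]
It remains to estimate $[y]$. By the first inequality in \eqref{w} and by \eqref{N}, the contribution of $\cN''$ is at most
\[
C\int_0^T\|\cN''\|_{h^{m-1}}\|U\|_{H^m}\ud t\le CYE^2 .
\]
The contribution of $\cN'$ is at most
\[
C\sum_p\jb p^{d_*-1}u_p\sum_{|i|\le p}\ \sup_j\sum_{k:\ k+i\ge k/2}\varpi(k,k+j)\,z_{k+i,k+j}.
\]
In the last sum, $\varpi(k,k+j)\le2^m\varpi(k+i,k+j)$. The whole expression is thus bounded by $C\sum_p\jb p^{d_*}u_p\,Z\le CYZ$.
\end{proof}

We can now close the estimates. Suppose that $E+Y\le\delta$, where $\delta\le1$ is a small constant. Lemmas~\ref{lem_Y} and~\ref{lem_Z} give
\[
Y\le C\eps,\qquad Z\le C\eps^2+C\delta E^2 .
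\]
Inserting these in \eqref{energy} yields $E^2\le C\eps^2+C\delta E^2$. For $\delta$ small enough we conclude that
\begin{equation}\label{closed}
E+Y\le C\eps .
\end{equation}
This bound also holds at $T=0$. Choose $\eps_0$ with $C\eps_0\le\delta/2$. By continuity, \eqref{closed} holds for every $T<T^*$, and Proposition~\ref{prop_loc} gives $T^*=\infty$. The bound \eqref{bound} follows from \eqref{closed}, \eqref{uv} and $\|\phi\|_{C^2}\le C\|Df\|_\cA$. After decreasing $\eps_0$, we also have $\rho\ge\frac12\min\bar\rho$ for all times.

\subsection{Proof of the convergence of solutions}

By \eqref{sys}, \eqref{B3}, \eqref{N} and \eqref{closed}, we have $\int_0^\infty|\partial_tU|_k\ud t<\infty$ for each $k$. Hence every $P_kU(t)$ has a limit. Since $U$ is bounded in $H^m$, it converges in $H^s$ for every $s<m$, and the limit belongs to $H^m$. Because $\int_0^\infty\lambda_k|f|_k\ud t<\infty$, the limit $f_\infty$ satisfies $\kappa_kP_kf_\infty=0$ for all $k$. Its loss is therefore zero.

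\subsection{Proof of the decay estimates}

The following lemma, with $s=m$, gives \eqref{rate} and completes the proof of Theorem~\ref{T1}.

\begin{lemma}\label{lem_decay}
Suppose that $\rho\ge c_0>0$ and $\|f\|_{H^s}\le H$ for all $t\ge0$. Then $\Loss(t)\le C(M,c_0)H^2R_{s,M}(t)$ for every $M\ge1$.
\end{lemma}

\begin{proof}
We have $\Loss=\frac12\sum\kappa_k|f|_k^2$, and \eqref{diss} gives $\Loss'\le-c_0\sum\lambda_k\kappa_k|f|_k^2$. Hence
\[
\frac{\mathrm d}{\mathrm dt}\big(t^{M+1}\Loss\big)\le t^M\sum_k\Big(\frac{M+1}2-c_0\lambda_kt\Big)\kappa_k|f|_k^2 .
\]
Only the indices with $c_0\lambda_kt\le\frac{M+1}2$ give positive terms, so the right-hand side is at most $CH^2t^MR_{s,M}(t)$. This function of $t$ is nondecreasing, and integration proves the lemma.
\end{proof}

We also record a lower bound.

\begin{proposition}\label{prop_low}
In the setting of Theorem~\ref{T1}, suppose that $f(0)$ is a spherical harmonic of degree $k$. There is $c_1>0$, independent of $k$, such that $\Loss(t)\ge\frac12\Loss(0)$ whenever $\lambda_kt\le c_1$.
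\end{proposition}

\begin{proof}
Let $\mathscr D=-\Loss'=(A_\rho\phi,\phi)$. Since $A_\rho\phi=-\partial_tf$,
\[
\mathscr D'=\int\partial_t\rho\,\big(|\nabla\phi|^2+\beta\phi^2\big)-2(\partial_tf,K\partial_tf).
\]
The densities $\mu^\pm$ are bounded in $C^1$ and $\rho$ is bounded below, so $|\partial_t\rho|\le C\|\phi\|_{C^2}\,\rho$. Thus $\mathscr D'\le C\|\phi\|_{C^2}\mathscr D$. By \eqref{bound},
\[
\mathscr D(t)\le C\mathscr D(0)\le C\lambda_k\Loss(0).
\]
It follows that $\Loss(t)\ge(1-C\lambda_kt)\Loss(0)$.
\end{proof}

\section{Proof of Theorem~\ref{T2}}

If $\mu^\pm(t)$ solves \eqref{NN} with target $\nu$, then $N^{-1}\mu^\pm(t/N)$ solves it with target $\nu/N$. We may therefore assume that $N=1$. Part (i) is then Theorem~\ref{T1} with $\bar\psi^\pm=\psi_0^\pm=1$, $\bar\nu=0$ and $\eps=\|\nu\|_{H^{m+1}}$.

For (ii), let $\nu=\sum_{\sigma_k\ne0}\sigma_k^{-1}P_kF_*$. By \eqref{relu}, $\eps\asymp\|F_*\|_{H^q}$, so part (i) applies if $C_0$ is large. It gives the exponent $2(q-1)/(d+1)$. To reach \eqref{sharp}, we will show that $f$ is bounded in $H^{m+1}$.

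\medskip\noindent\emph{Step 1: decay of $Df$.} Put $L=L(t)=(1+t)^{1/(d+1)}$, so that $\mathrm dt=(d+1)L^d\ud L$. By \eqref{rate}, \eqref{Rrelu} and \eqref{closed},
\[
\sum_{\sigma_k\ne0}\jb k^{-d-3}|f|_k^2\le C\eps^2L^{-2m-d-3},\qquad\|f\|_{H^m}\le C\eps .
\]
We interpolate these bounds and use $\lambda_k\le C\jb k^{-d-1}$ to obtain
\begin{equation}\label{Dfdecay}
\|Df\|_{H^s}\le C\eps L^{s-m-d-1},\qquad \tfrac{d-1}2\le s\le m+d+1 .
\end{equation}

\medskip\noindent\emph{Step 2: slow growth of the densities.} We have
\[
\partial_tg^\pm=\pm\big(\nabla\phi\cdot\nabla g^\pm-(1+g^\pm)Df\big),\qquad g^\pm(0)=0 .
\]
By \eqref{Dfdecay}, $\phi$ is bounded in $H^{m+4}$, so this linear equation propagates $H^{m+2}$ regularity. The usual commutator and product estimates give
\[
\frac{\mathrm d}{\mathrm dt}\|g^\pm\|_{H^{m+2}}\le C\|\phi\|_{C^2}\|g^\pm\|_{H^{m+2}}+C\big(1+\|g^\pm\|_{C^1}\big)\|Df\|_{H^{m+2}} .
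\]
By \eqref{bound}, \eqref{Dfdecay} with $s=m+2$, and Gr\"onwall's inequality, $\|g^\pm\|_{H^{m+2}}\le C\eps L^2$. Also, $\|Df\|_\cA\le C\|Df\|_{H^{d_*}}$. Using \eqref{Dfdecay} with $s=d_*$, we get
\begin{equation}\label{int}
\int_0^\infty\|Df\|_\cA\|g^\pm\|_{H^{m+2}}\ud t\le C\eps^2\int_1^\infty L^{d_*+1-m}\ud L\le C\eps^2,
\end{equation}
because $m>d_*+2$.

\medskip\noindent\emph{Step 3: one more derivative of $f$.} Here $\bar\rho=2$, so $\partial_tf+2Df=-A_{g^++g^-}\phi$ and $f(0)=-\nu$. Duhamel's formula for each frequency gives
\[
\sup_{[0,T]}|f|_k+2v_k\le2|\nu|_k+2\int_0^T|A_{g^++g^-}\phi|_k\ud t .
\]
We take the $h^{m+1}$ norm. By \eqref{B1} and \eqref{B2} with $s=m+1$, together with \eqref{uv}, \eqref{closed} and \eqref{int},
\[
\sup_{[0,T]}\|f\|_{H^{m+1}}+\|v\|_{h^{m+1}}\le C\eps+C\eps\|v\|_{h^{m+1}}+C\eps^2 .
\]
The norm $\|v\|_{h^{m+1}}$ is finite for finite $T$ by \eqref{Dfdecay}, so it can be absorbed if $C_0$ is large. Hence $\|f(t)\|_{H^{m+1}}\le C\eps$ for all $t$. Lemma~\ref{lem_decay} and \eqref{Rrelu}, with $s=m+1$, now give \eqref{sharp}.

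\medskip\noindent\emph{Step 4: sharpness.} Given $t\ge0$, choose by \eqref{relu} an even $k$ with $\lambda_kt\le c_1$ and $\jb k\le C(1+t)^{1/(d+1)}$. Let $F_*$ be a spherical harmonic of degree $k$ with $\|F_*\|_{H^q}=1/C_0$. Proposition~\ref{prop_low} gives
\[
\Loss(t)\ge\tfrac14\|F_*\|_{L^2}^2=\tfrac14\jb k^{-2q}\|F_*\|_{H^q}^2\ge c\|F_*\|_{H^q}^2(1+t)^{-\frac{2q}{d+1}} .
\]
This completes the proof. \qed

\section{Proof of Theorem~\ref{T3}}

We compare the two flows up to a time that is a negative power of the initial error, and use the monotonicity of the loss afterwards. A decay rate for the mean-field loss is also the input in \cite{GB}. Here it is supplied by Theorem~\ref{T1}.

Let $h(\theta)\in L^2(\bbS^d)$ be the function $x\mapsto a(w\cdot x)_+$. For $\theta,\tilde\theta\in\mathcal C$, the Taylor remainder $h(\theta)-h(\tilde\theta)-\nabla h(\tilde\theta)\cdot(\theta-\tilde\theta)$ equals
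\[
(a-\tilde a)\big((w\cdot x)_+-(\tilde w\cdot x)_+\big)+\tilde a\big((w\cdot x)_+-\mathbf 1_{\{\tilde w\cdot x>0\}}\,w\cdot x\big).
\]
The last bracket vanishes unless $w\cdot x$ and $\tilde w\cdot x$ have different signs. That set has measure at most $|w-\tilde w|/|\tilde w|$, and on it $|w\cdot x|\le|w-\tilde w|$. Since $|\tilde a|=|\tilde w|$, we obtain
\begin{equation}\label{taylor}
\big\|h(\theta)-h(\tilde\theta)-\nabla h(\tilde\theta)\cdot(\theta-\tilde\theta)\big\|_{L^2}\le C|\theta-\tilde\theta|^{3/2}\big(|\theta|+|\tilde\theta|\big)^{1/2}.
\end{equation}

The loss in \eqref{finite} is $C^1$ where all $w_i\ne0$, and it decreases along solutions. Hence $|\dot r_i|\le Cr_i$, so solutions starting in $\mathcal C^n$ are global and remain there.

Let $(\theta_0,\tilde\theta_0)$ be an optimal coupling of $\pi_0$ and $\pi_0^n$. Let $\tilde\theta_t$ follow the finite network, and let $\theta_t$ follow \eqref{neuron} with the mean-field potential $\phi$. With $\Phi_t(\theta)=(h(\theta),F_t-F_*)$, these equations read
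\[
\dot\theta_t=-\nabla\Phi_t(\theta_t),\qquad \dot{\tilde\theta}_t=-\nabla\Phi_t(\tilde\theta_t)+\big(\nabla h(\tilde\theta_t),F_t-F_t^n\big).
\]
Solving \eqref{NN} along characteristics shows that $F_t=\bbE h(\theta_t)$ and $\bbE|\theta_t|^2=2\int\rho\le C$. Also, $F^n_t=\bbE h(\tilde\theta_t)$.

By \eqref{neuron}, $\nabla\Phi_t$ is one-homogeneous, and it is Lipschitz with constant $C\|\phi\|_{C^2}$ on each of the two halves of $\mathcal C$. The same bound holds between the halves, because there $|\theta-\tilde\theta|\ge|w|+|\tilde w|$.

Put $Q(t)=\bbE|\theta_t-\tilde\theta_t|^2$. As long as $Q\le1$, \eqref{taylor} and H\"older's inequality give
\[
\big\|F_t-F^n_t-\bbE\big[\nabla h(\tilde\theta_t)\cdot(\theta_t-\tilde\theta_t)\big]\big\|_{L^2}\le CQ^{3/4}.
\]
Consequently,
\[
\tfrac12Q'\le C\|\phi\|_{C^2}Q-\|F_t-F^n_t\|_{L^2}^2+CQ^{3/4}\|F_t-F^n_t\|_{L^2}\le C\|\phi\|_{C^2}Q+CQ^{3/2}.
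\]
Let $W=W_2(\pi_0,\pi^n_0)=Q(0)^{1/2}$. If $W\le c$, then \eqref{bound}, Gr\"onwall's inequality and a continuity argument give $Q(t)\le CW^2$ for $t\le t_*:=c'/W$, where $c'>0$ is a small constant. On this interval,
\[
\|F_t-F^n_t\|_{L^2}\le C\,\bbE\big[(|\theta_t|+|\tilde\theta_t|)\,|\theta_t-\tilde\theta_t|\big]\le CW .
\]
Since $2m+d+3\ge2(d+1)$, \eqref{rate} and \eqref{Rrelu} give $\|F_{t_*}-F_*\|_{L^2}\le C/t_*\le CW$. Hence $\|F^n_{t_*}-F_*\|_{L^2}\le CW$ as well. Both losses are nonincreasing, so for $t\ge t_*$,
\[
\|F_t-F^n_t\|_{L^2}\le\|F_{t_*}-F_*\|_{L^2}+\|F^n_{t_*}-F_*\|_{L^2}\le CW .
\]
This completes the proof. \qed

\end{document}
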